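\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PHP}{\mathrm{PHP}}

\title{Lower Bounds for Bounded-Depth Frege with Random Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random refutation of a CNF may assume an auxiliary CNF, drawn from any distribution under which each fixed assignment satisfies it with probability at least $1/2$. Exponential lower bounds are known for random resolution (Pudl\'ak and Thapen 2019). We prove exponential lower bounds for random Frege refutations of every constant depth. For the pigeonhole principle the bound stays superpolynomial when $1/2$ is lowered to $\mathrm{polylog}(n)/n$. This is optimal up to the polylogarithmic factor.

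We also show that every lower bound for ordinary refutations gives one for random refutations. We transform any unsatisfiable CNF $F$, in polynomial time, into an unsatisfiable CNF $G$ such that a random Frege refutation of $G$ yields an ordinary one of $F$. The size grows polynomially and the depth by an additive constant, with or without modular connectives. The proof places a copy of $F$ at a random location inside $G$. An assignment reveals this location only around the clauses of $F$ that it violates.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much shorter can a proof become if it may use assumptions that are only probably true? Buss, Ko{\l}odziejczyk and Thapen \cite{BKT} gave this question a propositional form in their study of approximate counting. A \emph{random refutation} of a CNF $G$ is a distribution over pairs $(B,\pi)$, where $B$ is a CNF in the variables of $G$ and $\pi$ refutes $G\wedge B$. It has \emph{success probability} $\eta$ if each fixed assignment satisfies $B$ with probability at least $\eta$. Any $\eta>0$ guarantees that $G$ is unsatisfiable, and the default value is $\eta=1/2$.

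The prover does not have to justify the distribution, and this makes the model strong. Suppose that every assignment violates a constant fraction of the clauses of a $3$-CNF, as happens for random $3$-CNFs of large constant density. The prover can sample $O(1)$ clauses and let $B$ assert that one of them fails. This is a refutation of constant size. Pudl\'ak and Thapen \cite{PT} showed that, unless $\mathrm P=\mathrm{NP}$, no efficiently checkable proof system polynomially simulates even random resolution. They nevertheless proved exponential lower bounds for random resolution.

For ordinary refutations, lower bounds were extended from resolution to Frege proofs of every constant depth more than thirty years ago \cite{Ajtai,PBI,KPW}. As far as we know, the corresponding problem for random refutations with constant success probability has remained open. We solve it by reducing random refutations to ordinary ones.

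\begin{theorem}[Main Result: Removing Random Axioms]\label{thm:main}
There is a polynomial-time algorithm that takes an unsatisfiable CNF $F$ of length $L$ and an integer $q\ge2$ in unary, and outputs a $15$-CNF $G$ such that:
\begin{enumerate}
\item $G$ is unsatisfiable.
\item In any Frege system, with or without $\mathrm{MOD}_p$ connectives, if $G$ has a random refutation of size $S$, depth $d$ and success probability $1/q$, then $F$ has an ordinary refutation of size $(SLq)^{O(1)}$ and depth $d+O(1)$.
\end{enumerate}
The implicit constants depend only on the Frege system.
\end{theorem}

The theorem does not depend on how the hardness of $F$ is proved. It therefore has consequences both for systems with known lower bounds and for systems without them.

\begin{corollary}\label{cor:main}
The following hold at success probability $1/2$.
\begin{enumerate}
\item There is an explicit family of unsatisfiable $15$-CNFs whose random depth-$d$ Frege refutations have size $\exp(L^{\Omega(1/d)})$ for every fixed $d$, where $L$ is the length of the formula.
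\item If some family of CNFs requires superpolynomial size in $\mathrm{AC}^0[p]$-Frege at every constant depth, then some family does so in random $\mathrm{AC}^0[p]$-Frege. The same holds for size $\exp(L^{\Omega_d(1)})$.
\item Random Frege is polynomially bounded if and only if Frege is. If the random version of any Cook--Reckhow system is polynomially bounded, then $\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}
\end{corollary}

Exponential lower bounds for $\mathrm{AC}^0[p]$-Frege were recently announced in \cite{ACp}, and the second item carries such bounds over to random refutations. None of our proofs relies on that preprint.

The example above shows that a general reduction has to change the formula. For the pigeonhole principle $\PHP_n$, with $n+1$ pigeons and $n$ holes, no change is needed. Here we can also locate the success probability at which random axioms start to help.

\begin{theorem}[The Pigeonhole Principle]\label{thm:php}
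For every $d$ there are $\delta,c>0$ such that, whenever $\eta n\ge c$, every random depth-$d$ Frege refutation of $\PHP_n$ with success probability $\eta$ has size at least
\[
\exp\big((\eta n)^{\delta}\big)/n^2 .
\]
On the other hand, $\PHP_n$ has a random resolution refutation of polynomial size with success probability $1/(2n+1)$.
\end{theorem}

Thus the size is exponential for $\eta\ge n^{-1+\gamma}$, with any fixed $\gamma>0$, and superpolynomial for $\eta\ge(\log n)^{2/\delta}/n$. Both parts hold with or without the functionality and onto axioms.

\subsection{Hidden Embeddings}

Theorem~\ref{thm:main} rests on a randomized reduction between formulas. Give each variable $y_i$ of $F$ a secret location $a_i\in[M]$. A \emph{hidden embedding} of $F$ into $G$ is a random map $\sigma$ from assignments of $F$ to assignments of $G$. Its two central properties are as follows.
\begin{enumerate}
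\item A variable of $G$ is constant under $\sigma$ unless it lies at one of the secret locations.
\item The whole assignment $\sigma(y)$ gives no information about $a_i$, unless $y_i$ occurs in a clause that $y$ violates.
\end{enumerate}
Definition~\ref{def:hidden} gives the full list of requirements. The exception in the second property is natural: $\sigma(y)$ must violate $G$ somewhere, and that place is visible. We show that nothing else has to be revealed.

\begin{theorem}[Hidden Embeddings Exist (informal Theorem~\ref{thm:construct})]
Every unsatisfiable $3$-CNF of length $L$ with at most three occurrences per variable has a hidden embedding, with $M$ locations per variable, into an explicit unsatisfiable $15$-CNF of length $O(LM^3)$.
\end{theorem}

\section{Proof Overview}\label{sec:overview}

We first explain why a hidden embedding disposes of the auxiliary formula, and then how to build one.

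\subsection{Background}

Fix any distribution on assignments $X$ of $G$. By averaging, a random refutation contains a single pair $(B,\pi)$ with $\Pr[B(X)=1]\ge\eta$. We look for a substitution $\sigma$ under which each clause of $G\wedge B$ follows from a few clauses of $F$. Applying $\sigma$ to $\pi$ then refutes $F$. This plan follows the fixing lemma of Pudl\'ak and Thapen \cite{PT}.

It would not suffice to turn $B$ into a shallow decision tree, since that tree could still be a useful new axiom. A union bound over clauses does not suffice either, since their failure probabilities may add up to far more than $1$. Finally, we cannot ask that $B\circ\sigma$ be identically true, since $B$ may contain axioms of $G$.

\subsection{From Hiding to Hardness}

Wide clauses of $B$ are easy to handle, so consider a narrow clause $C$. Let $U(C)$ be the set of variables of $F$ whose secret locations $C$ touches. Say that $y$ \emph{exposes} $C$ if $\sigma(y)$ falsifies $C$ although $y$ satisfies every clause of $F$ that meets $U(C)$. If no $y$ exposes $C$, then $C\circ\sigma$ follows from those clauses.

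Suppose that some clause can be exposed. Let $C$ be the first one, and let $j=|U(C)|$. A uniformly random $y$ exposes $C$ with probability at least $2^{-7j}$, and in that case $C$ is the first clause exposed by $y$. The first clause exposed by $y$ can be found without knowing any of the locations that $\sigma(y)$ hides. It therefore touches $j$ of them with probability at most $\lambda^j/j!$, where $\lambda$ is about its width divided by $M$. Summing over $j$ gives
\[
\Pr[\text{some narrow clause can be exposed}]\le e^{128\lambda}\cdot\Pr[B(X)=0].
\]
The right side is bounded away from $1$ when $M$ is a large enough polynomial.

\subsection{Constructing Hidden Embeddings}

Write each $y_i$ as a sum of $M$ shares over $\FF_2$. The indicator that a $3$-clause fails is a product of three such sums. It expands into $M^3$ terms, one for each vertex of the grid $[M]^3$. The clause holds exactly when these terms sum to zero, that is, when they form the boundary of a set of grid edges. The formula $G$ asks for such an edge set.

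The embedding puts the dependence on $y_i$ into the share numbered $a_i$. Changing $y$ then changes terms on only three planes of the grid, and the edge set can be repaired inside those planes. A violated clause leaves one violated constraint where the planes meet. For a satisfied clause, the edge set is a uniformly random solution and shows no trace of the planes.

For the pigeonhole principle, the hidden copy is the part left free by a random partial matching. A maximum matching that extends it reveals only one of the free pigeons. We run the same counting argument, with extra care for clauses that have many positive literals.

\section{Discussion}\label{sec:discussion}

\subsection{Related Work}

\paragraph{Random refutations:}
The model comes from \cite{BKT}. Kraj\'i\v{c}ek \cite{Kra} gave a form of feasible interpolation for it. The closest work to ours is \cite{PT}, which separates narrow random resolution from quasipolynomial-size resolution. It also proves exponential size lower bounds for random resolution, both on the pigeonhole principle and on formulas with short constant-depth proofs. The idea of fixing the auxiliary formula by a random restriction is theirs. Theorem~\ref{thm:php} extends their pigeonhole bound to all constant depths, and Theorem~\ref{thm:fix} supplies a fixing statement for an encoding of any formula.

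\paragraph{Bounded-depth Frege:}
Ajtai \cite{Ajtai} proved the first superpolynomial bound, which was made exponential in \cite{PBI,KPW}. H{\aa}stad \cite{Has} obtained exponent $\Omega(1/d)$ for Tseitin formulas on grids. We use these bounds as black boxes. Our counting argument adapts Razborov's proof of the switching lemma \cite{Raz,Beame}, in which the first undecided term is recovered from an extended restriction. Matchings that omit one pigeon are Haken's critical assignments \cite{Haken}.

\paragraph{Secret sharing:}
Splitting bits into additive shares and multiplying them share by share is a standard device, used for instance in the private circuits of Ishai, Sahai and Wagner \cite{ISW}. Routing parity constraints to randomly chosen centers appears in \cite{Has}. Our construction combines the two. The secret it protects is the position of the shares that depend on $y$, and the observer may see the entire assignment.

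\subsection{Further Directions}

\paragraph{Exact depth:}
Theorem~\ref{thm:main} loses an additive constant in depth, because it substitutes functions of three variables. An embedding that uses only literals and constants might remove this loss. It might also cover systems such as cutting planes, which our theorem does not address.

\paragraph{Natural formulas:}
Which other formulas contain a hidden smaller copy of themselves, as $\PHP_n$ does? It would be interesting to know whether Tseitin formulas on every bounded-degree expander have this property.

\section{Preliminaries I: Proof Systems}\label{sec:prelims}

Logarithms are to base $2$. The \emph{length} of a CNF is its number of literal occurrences. We assume that input formulas have no empty clause.

\subsection{Frege Systems and Random Refutations}

We fix a Frege system with negation and unbounded fan-in conjunction and disjunction, and possibly with $\mathrm{MOD}_p$ connectives. The \emph{size} of a derivation is its number of symbols. Its \emph{depth} is the largest depth of a line. Besides weakening, we use two standard properties.
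\begin{enumerate}
\item \emph{Substitution.} Replacing variables by formulas of size at most $s$ and depth $O(1)$ turns a derivation of size $S$ and depth $d$ into one of size $(Ss)^{O(1)}$ and depth $d+O(1)$.
\item \emph{Brute force.} Suppose that $A_1,\dots,A_m$ imply $A$, and that these formulas have depth $O(1)$, total size $s$, and $t$ variables in all. Then $A$ has a derivation from them of depth $O(1)$ and size $2^ts^{O(1)}$.
\end{enumerate}
A \emph{Cook--Reckhow system} \cite{CR} is any sound and complete refutation system whose refutations can be checked in polynomial time. A system is \emph{polynomially bounded} if every unsatisfiable CNF has a refutation of polynomial size.

\begin{definition}[Random Refutation \cite{BKT,PT}]
A random refutation of $G$ with success probability $\eta\in(0,1]$ is a distribution over pairs $(B,\pi)$ such that:
\begin{enumerate}
\item $B$ is a CNF in the variables of $G$, and $\pi$ is a refutation of $G\wedge B$.
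\item Every assignment $x$ has $\Pr[B(x)=1]\ge\eta$.
\end{enumerate}
Its size and depth are the largest size and depth of a pair in the support.
\end{definition}

We count $B$ towards the size. For Frege systems this changes the size by at most a constant factor, since unused clauses of $B$ may be deleted. Exchanging the order of two expectations gives the following.

\begin{observation}\label{obs:average}
Let $X$ be any random assignment. A random refutation with success probability $\eta$ has a pair $(B,\pi)$ in its support with $\Pr_X[B(X)=1]\ge\eta$.
\end{observation}

We use the following known bound in Corollary~\ref{cor:main}.

\begin{theorem}[H{\aa}stad \cite{Has}]\label{thm:hastad}
There is $c>0$ such that for every fixed $d$ and all large odd $n$, depth-$d$ Frege refutations of the Tseitin contradiction on the $n\times n$ toroidal grid have size at least $\exp(n^{c/d})$. This contradiction is a $4$-CNF of length $O(n^2)$.
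\end{theorem}

\subsection{A Normal Form}

Call a CNF \emph{normal} if each clause has one, two or three literals on distinct variables, and each variable occurs in at most three clauses.

\begin{lemma}\label{lem:normal}
From an unsatisfiable CNF $F$ of length $L$ one can compute in polynomial time an unsatisfiable normal CNF $F'$ of length $O(L)$. A refutation of $F'$ of size $S$ and depth $d$ gives one of $F$ of size $(SL)^{O(1)}$ and depth $d+O(1)$.
\end{lemma}

\begin{proof}
This is the textbook reduction. Replace a clause $\ell_1\vee\dots\vee\ell_r$ with $r>3$ by
\[
(\ell_1\vee t_1),\quad(\neg t_1\vee\ell_2\vee t_2),\quad\dots,\quad(\neg t_{r-1}\vee\ell_r).
\]
Then give each occurrence of a repeated variable its own copy, and join the copies by a cycle of implications. To translate a refutation, replace each copy by its original and each $t_j$ by $\ell_{j+1}\vee\dots\vee\ell_r$. Every clause of $F'$ becomes a clause of $F$, up to bracketing, or a tautology with a constant-depth proof of polynomial size.
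\end{proof}

Let $F$ be a normal CNF in $y_1,\dots,y_n$. We identify variables with their indices. For $U\subseteq[n]$, let $\Gamma(U)$ consist of $U$ and all variables that share a clause with a member of $U$. Normality gives
\[
|\Gamma(U)|\le7|U|.
\]
For an assignment $y$, let $V(y)$ be the set of variables that occur in clauses violated by $y$. Then $U\cap V(y)=\emptyset$ exactly when $y$ satisfies every clause meeting $U$. This condition depends only on the restriction of $y$ to $\Gamma(U)$.

\section{Hidden Embeddings}\label{sec:hidden}

Let $F$ be a normal CNF on $n$ variables, and let $G$ be a CNF on a set $Z$ of variables. An \emph{address} is an element of $[n]\times[M]$. Suppose that each $\xi\in Z$ has a fixed set $A(\xi)$ of at most two addresses. Given $a\in[M]^n$, put
\[
U(\xi)=\{i:(i,a_i)\in A(\xi)\}.
\]
For a clause $C$ over $Z$, let $A(C)$ and $U(C)$ be the unions of these sets over the variables of $C$.

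\begin{definition}[Hidden Embedding]\label{def:hidden}
An $(M,N)$-hidden embedding of $F$ into $G$ consists of address sets as above and a random pair $(a,\sigma)$, where $a$ is uniform in $[M]^n$ and $\sigma$ is a map $\{0,1\}^n\to\{0,1\}^Z$. We require:
\begin{enumerate}
\item \emph{Locality.} The coordinate $\sigma_\xi$ depends only on the variables in $\Gamma(U(\xi))$.
\item \emph{Validity.} For every clause $D$ of $G$ there is a clause $c$ of $F$ such that $c$ implies $D\circ\sigma$, and the coordinates of $\sigma$ occurring in $D$ depend only on the variables of $c$.
\item \emph{Hiding.} For every fixed $y$, the law of $\sigma(y)$ given $a$ depends only on $(a_i)_{i\in V(y)}$.
\item \emph{Spread.} The set $Z$ has a fixed partition into $N$ blocks. The coordinates in each block depend only on a fixed set of at most three variables of $F$. For every fixed $y$, a clause on $r$ variables from one block is falsified by $\sigma(y)$ with probability at most $2^{-r/2}$.
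\end{enumerate}
\end{definition}

We will repeatedly use the fact that a small set of addresses rarely contains secret locations.

\begin{lemma}\label{lem:address}
Let $A$ be a set of at most $\lambda M$ addresses. Let $J\subseteq[n]$, and let $a_i\in[M]$ be independent and uniform for $i\in J$. For every $j\ge0$,
\[
\Pr\big[\,|\{i\in J:(i,a_i)\in A\}|\ge j\,\big]\le\lambda^j/j!.
\]
\end{lemma}

\begin{proof}
Put $q_i=\Pr[(i,a_i)\in A]$, so that $\sum_iq_i\le\lambda$. A union bound over the $j$-subsets $I$ of $J$ gives $\sum_I\prod_{i\in I}q_i\le(\sum_iq_i)^j/j!$.
\end{proof}

\section{From Hiding to Hardness}\label{sec:hardness}

We now show that some outcome of a hidden embedding turns every auxiliary clause into a local consequence of $F$.

\begin{theorem}\label{thm:fix}
Let $(a,\sigma)$ be an $(M,N)$-hidden embedding of $F$ into $G$. Let $Y\in\{0,1\}^n$ be uniform and independent of $(a,\sigma)$, and put $X=\sigma(Y)$. Let $B$ be a CNF over $Z$ with at most $S$ clauses, where $S\ge1$, such that $\Pr[B(X)=1]\ge\eta>0$. Assume that
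\[
M\ge 2^{10}Nr/\eta,\qquad\text{where } r=\lceil2\log(32S/\eta)\rceil.
\]
Then some $\sigma$ in the support has the following property. For every clause $C$ of $B$ there are a subclause $C'$ and a set $I\subseteq[n]$ with $|I|\le\log(8S/\eta)$ such that:
\begin{enumerate}
\item The coordinates of $\sigma$ occurring in $C'$ depend only on the variables in $I$.
\item The clauses of $F$ whose variables all lie in $I$ imply $C'\circ\sigma$.
\end{enumerate}
\end{theorem}

Call a clause of $B$ \emph{wide} if it has at least $r$ variables in some block, and \emph{narrow} otherwise. A narrow clause has at most $2Nr=\lambda M$ addresses, where
\[
\lambda:=2Nr/M\le\eta/512.
\]
Given $(a,\sigma)$, an assignment $y$ \emph{exposes} a narrow clause $C$ if $\sigma(y)$ falsifies $C$ and $U(C)\cap V(y)=\emptyset$. The clause is \emph{unsafe} if some $y$ exposes it. The main step is the following bound, which does not involve the number of clauses.

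\begin{lemma}\label{lem:unsafe}
$\Pr[\text{some narrow clause is unsafe}]\le e^{128\lambda}\cdot\Pr[B(X)=0]$.
\end{lemma}

\begin{proof}
Fix an order on the narrow clauses. Let $W_j$ be the event that an unsafe clause exists and the first one, $C$, has $|U(C)|=j$. Let $C^*$ be the first clause exposed by $Y$, if there is one. Let $W_j^*$ be the event that $C^*$ exists and $|U(C^*)|=j$. We estimate $\Pr[W_j^*]$ in two ways.

First fix an outcome $(a,\sigma)$ in $W_j$, with first unsafe clause $C$. By locality, whether $y$ exposes $C$ depends only on the at most $7j$ coordinates in $\Gamma(U(C))$. Some $y$ exposes $C$, so $Y$ does so with probability at least $2^{-7j}$. No assignment exposes an earlier clause, so in this case $C^*=C$. Hence
\begin{equation}\label{eq:lower}
\Pr[W_j^*]\ge2^{-7j}\Pr[W_j].
\end{equation}

Next condition on $T=\big(Y,\,X,\,(a_i)_{i\in V(Y)}\big)$. For each clause $C$, the value of $T$ determines both whether $X$ falsifies $C$ and whether $U(C)$ meets $V(Y)$. So $T$ determines whether $C^*$ exists and which clause it is. By hiding, the locations $a_i$ with $i\notin V(Y)$ remain independent and uniform given $T$. The set $U(C^*)$ contains only such indices. Lemma~\ref{lem:address} therefore gives $\Pr[W_j^*\mid T]\le\lambda^j/j!$. This conditional probability is zero unless $B(X)=0$, so
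\begin{equation}\label{eq:upper}
\Pr[W_j^*]\le\frac{\lambda^j}{j!}\Pr[B(X)=0].
\end{equation}
Combine \eqref{eq:lower} with \eqref{eq:upper} and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
We exclude three events.

\paragraph{Wide clauses:}
For each wide clause fix a subclause $C'$ on $r$ variables from one block. Its coordinates depend on a fixed set $I$ of at most three variables. By spread, $C'\circ\sigma$ fails to be identically true with probability at most $8\cdot2^{-r/2}\le\eta/(4S)$. This happens for some wide clause with probability at most $\eta/4$.

\paragraph{Many secret locations:}
Put $t=\lceil\frac17\log(4S/\eta)\rceil$. By Lemma~\ref{lem:address}, a narrow clause has $|U(C)|\ge t$ with probability at most $\lambda^t\le2^{-7t}\le\eta/(4S)$. This happens for some narrow clause with probability at most $\eta/4$.

\paragraph{Unsafe clauses:}
By Lemma~\ref{lem:unsafe}, some narrow clause is unsafe with probability at most
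\[
e^{\eta/4}(1-\eta)\le(1+\eta/3)(1-\eta)\le1-2\eta/3.
\]

These probabilities sum to at most $1-\eta/6$, so some outcome avoids all three events. For a wide clause, take the $C'$ and $I$ chosen above, noting that $3\le\log(8S/\eta)$. For a narrow clause, take $C'=C$ and $I=\Gamma(U(C))$. Then $|I|\le7(t-1)\le\log(4S/\eta)$, and the first conclusion is locality. If $y$ satisfies all clauses of $F$ inside $I$, then $U(C)\cap V(y)=\emptyset$. Since $y$ does not expose $C$, the assignment $\sigma(y)$ satisfies $C$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Suppose that $F$ has length $L$ and an $(M,N)$-hidden embedding into $G$. Suppose that $G$ has a random refutation of size $S$, depth $d$ and success probability $\eta$, and that $M$ satisfies the bound in Theorem~\ref{thm:fix}. Then $F$ has a refutation of size $(SL/\eta)^{O(1)}$ and depth $d+O(1)$.
\end{corollary}

\begin{proof}
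Choose $(B,\pi)$ by Observation~\ref{obs:average}, applied to $X=\sigma(Y)$. Then choose $\sigma$ by Theorem~\ref{thm:fix}. Write each coordinate of $\sigma$ as a constant-size formula in the at most three variables on which it depends. Substituting into $\pi$ gives a refutation of the formulas $D\circ\sigma$ and $C\circ\sigma$, where $D$ and $C$ range over the clauses of $G$ and $B$ used in $\pi$.

By validity and brute force, each $D\circ\sigma$ has a short derivation from one clause of $F$. Each $C'\circ\sigma$ has a brute force derivation from $F$ of size $(8S/\eta)(SL)^{O(1)}$, and $C\circ\sigma$ follows by weakening. All these derivations have depth $O(1)$.
\end{proof}

\section{Constructing Hidden Embeddings}\label{sec:construct}

\begin{theorem}\label{thm:construct}
Let $F$ be an unsatisfiable normal CNF with $n$ variables and $m$ clauses, and let $M\ge2$. One can construct, in time polynomial in $n$, $m$ and $M$, an unsatisfiable $15$-CNF $G$ of length $O(mM^3)$ such that $F$ has an $(M,n+m)$-hidden embedding into $G$.
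\end{theorem}

All arithmetic on bits in this section is over $\FF_2$. For a graph, let $\partial$ be the boundary map from edge vectors to vertex vectors, so that $(\partial\varphi)_v$ is the sum of $\varphi_e$ over the edges $e$ at $v$. If the graph is connected, the image of $\partial$ consists of all vertex vectors with sum zero. We write $1_v$ for the indicator vector of a vertex $v$.

\paragraph{Construction:}
For each variable $y_i$, the formula $G$ has \emph{shares} $x_{i,1},\dots,x_{i,M}$. Let $c$ be a clause of $F$ on the variables $i_1,\dots,i_k$, where $k\le3$. The indicator that $c$ is violated has the form
\[
f_c(y)=\prod_{t=1}^k(y_{i_t}+\beta_t),\qquad\beta_t\in\FF_2.
\]
Let $H_c$ be the grid graph on $[M]^k$ with every edge doubled. Thus $H_c$ is the union of two edge-disjoint connected spanning subgraphs, which we call its two \emph{copies}. The formula $G$ has a variable $\varphi_{c,e}$ for each edge $e$ of $H_c$. Define a vertex vector $g_c(x)$ by
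\[
g_c(x)_v=\prod_{t=1}^k\big(x_{i_t,v_t}+\beta_t\cdot[v_t=1]\big),\qquad v\in[M]^k.
\]
By distributivity,
\begin{equation}\label{eq:sum}
\sum_vg_c(x)_v=f_c(y)\qquad\text{whenever } y_i=\sum_bx_{i,b}\text{ for all } i.
\end{equation}
The formula $G$ consists of the constraints
\begin{equation}\label{eq:constraint}
(\partial\varphi_c)_v=g_c(x)_v
\end{equation}
for all $c$ and all vertices $v$ of $H_c$. Each involves at most $12$ edge variables and $3$ shares. We encode it by one clause for each violating assignment to those variables. This gives the claimed width and length.

\paragraph{$G$ is unsatisfiable:}
Suppose that $(x,\varphi)$ satisfies $G$, and put $y_i=\sum_bx_{i,b}$. Summing \eqref{eq:constraint} over $v$ and using \eqref{eq:sum} gives $f_c(y)=0$ for every $c$. So $y$ satisfies $F$, a contradiction.

\paragraph{The embedding:}
The share $x_{i,b}$ has the single address $(i,b)$. The variable $\varphi_{c,e}$ has the address $(i_t,b)$ whenever both endpoints of $e$ have $t$-th coordinate $b$. It thus has $k-1\le2$ addresses. The blocks are the $n$ sets of shares and the $m$ sets of edge variables.

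Choose $a\in[M]^n$ uniformly. Independently, choose $z=(z_{i,b})$ uniformly subject to $\sum_bz_{i,b}=0$ for every $i$. Put
\[
x_{i,b}(y)=z_{i,b}+y_i\cdot[b=a_i].
\]
These shares sum to $y_i$, and $x(0)=z$.

For a clause $c$ let $v_c=(a_{i_1},\dots,a_{i_k})$. Let $P_c$ be the union of the $k$ subgraphs of $H_c$ induced by the hyperplanes $\{v:v_t=a_{i_t}\}$. Each of them is connected and contains $v_c$, so $P_c$ is connected. Define
\[
h_c(y)=g_c(x(y))+f_c(y)\,1_{v_c}.
\]
By \eqref{eq:sum}, this vector has sum zero for every $y$. Independently for each $c$, choose $\theta_c$ uniformly among the solutions of $\partial\theta_c=h_c(0)$.

At a vertex outside $P_c$, the value of $h_c(y)$ does not depend on $y$. So $h_c(y)+h_c(0)$ is supported on $P_c$ and has sum zero. Let $\psi_c(y)$ be the lexicographically first edge vector supported on $P_c$ with $\partial\psi_c(y)=h_c(y)+h_c(0)$. It depends on $y$ only through the variables of $c$. Put
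\[
\varphi_c(y)=\theta_c+\psi_c(y),\qquad\sigma(y)=\big(x(y),(\varphi_c(y))_c\big).
\]

\begin{claim}\label{claim:law}
Fix $y$ and $a$. Then $x(y)$ is uniform among the vectors $x$ with $\sum_bx_{i,b}=y_i$ for all $i$. Given also $x(y)=x$, the vectors $\varphi_c(y)$ are independent, and each is uniform among the solutions of
\begin{equation}\label{eq:law}
\partial\varphi_c=g_c(x)+f_c(y)\,1_{v_c}.
\end{equation}
\end{claim}

\begin{proof}
The vector $x(y)$ is a fixed translate of $z$, which gives the first statement. Fixing $x(y)$ fixes $z$, and hence every $\psi_c(y)$. Translation by $\psi_c(y)$ is a bijection from the solutions of $\partial\theta=h_c(0)$ to those of $\partial\varphi=h_c(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
It remains to check the four conditions of Definition~\ref{def:hidden}.

\emph{Locality.} The share $x_{i,b}(y)$ is constant unless $b=a_i$, and then it depends only on $y_i$. The coordinate $\varphi_{c,e}(y)$ is constant unless $e$ is an edge of $P_c$. In that case some $i_t$ belongs to $U(\varphi_{c,e})$. The coordinate depends only on the variables of $c$, and these lie in $\Gamma(\{i_t\})$.

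\emph{Validity.} The coordinates in a constraint \eqref{eq:constraint} depend only on the variables of $c$. By \eqref{eq:law}, the constraint holds whenever $f_c(y)=0$.

\emph{Hiding.} The law in Claim~\ref{claim:law} involves $a$ only through the vertices $v_c$ with $f_c(y)=1$. These are determined by $(a_i)_{i\in V(y)}$.

\emph{Spread.} Fix $y$. Among any $r$ shares of one variable, $\min(r,M-1)\ge r/2$ are independent and uniform. Among any $r$ edges of $H_c$, at least $r/2$ lie in the same copy. The other copy is connected and spanning, so every assignment to these edges extends to a solution of \eqref{eq:law}. The solutions form an affine space, so the values on these edges are independent and uniform given $a$ and $x(y)$. In both cases, a clause on the $r$ variables is falsified with probability at most $2^{-r/2}$.
\end{proof}

We can now prove the main theorem and its corollary.

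\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F'$ be given by Lemma~\ref{lem:normal}, and let $N=O(L)$ be its total number of variables and clauses. Let $G$ be given by Theorem~\ref{thm:construct} for $F'$, with
\[
M=2^{10}Nq\,\big\lceil2\log(32\cdot2^Nq)\big\rceil.
\]
This number is polynomial in $L$ and $q$. If $S\le2^N$, then Corollary~\ref{cor:transfer} applies with $\eta=1/q$. If $S>2^N$, then brute force refutes $F'$ in size $S\cdot L^{O(1)}$ and depth $O(1)$. In both cases, Lemma~\ref{lem:normal} gives the required refutation of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $q=2$, so that the length of $G$ is polynomial in that of $F$. The first item follows from Theorems~\ref{thm:main} and~\ref{thm:hastad}. The second item and the first statement of the third follow directly from Theorem~\ref{thm:main}, since an ordinary refutation is also a random one.

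Now suppose that the random version of a Cook--Reckhow system is polynomially bounded. Unsatisfiability of normal CNFs is coNP-complete, and we give short certificates for it. Given such a formula $F$, construct $G$ as above. Apart from finitely many cases, $G$ has a random refutation of polynomial size $S\le2^N$.

The certificate lists the pair $(B,\pi)$ from Observation~\ref{obs:average}, the truth tables of the coordinates of $\sigma$, and the subclauses $C'$ and sets $I$ from Theorem~\ref{thm:fix}. The verifier checks $\pi$. It then checks that each clause of $G\wedge B$, composed with $\sigma$, follows from $F$. This takes at most $2^{|I|}\le16S$ assignments for a clause of $B$, and at most $8$ for a clause of $G$. If the checks pass then $F$ is unsatisfiable, since a satisfying assignment $y$ would give a satisfying assignment $\sigma(y)$ of $G\wedge B$.
\end{proof}

\section{Preliminaries II: Matchings}\label{sec:prelims2}

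Consider the complete bipartite graph on $n+1$ pigeons and $n$ holes. The formula $\PHP_n$ has a variable $p_e$ for each edge $e$. It has a \emph{totality} clause $\bigvee_{e\ni v}p_e$ for each vertex $v$, and a \emph{uniqueness} clause $\neg p_e\vee\neg p_{e'}$ for each two distinct edges that share a vertex. This is the onto functional version. Lower bounds for it apply to all versions with fewer axioms.

\begin{theorem}[\cite{PBI,KPW}]\label{thm:phpold}
For every $d$ there is $\delta_0>0$ such that, for all large $k$, depth-$d$ Frege refutations of $\PHP_k$ have size at least $\exp(k^{\delta_0})$.
\end{theorem}

A matching $\rho$ defines a partial assignment. Its own edges get the value $1$, and all other edges that meet it get the value $0$. A vertex is \emph{free} if $\rho$ does not match it, and an edge is \emph{free} if both of its endpoints are. If $|\rho|=n-k$, then $\PHP_n$ restricts to a copy of $\PHP_k$. A matching of size $n$ defines a total assignment, and we call its unmatched pigeon the \emph{lone pigeon}.

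We need two tail bounds.

\begin{lemma}[Chatterjee {\cite[Proposition 1.1]{Cha}}]\label{lem:chatterjee}
Let $E$ be a set of edges of $K_{m,m}$, and put $\mu=|E|/m$. The number $R$ of edges of $E$ in a uniform perfect matching satisfies $\Pr[|R-\mu|\ge s]\le2\exp(-s^2/(4\mu+2s))$ for every $s>0$. In particular, $\Pr[R=0]\le2e^{-\mu/6}$.
\end{lemma}

\begin{lemma}[Hoeffding \cite{Hoe}]\label{lem:hoeffding}
Let $Q\subseteq[n]$ have density $\alpha$, and let $R$ be the size of its intersection with a uniform $k$-subset of $[n]$. Each of the events $R\ge\alpha k+k/4$ and $R\le\alpha k-k/4$ has probability at most $e^{-k/8}$.
\end{lemma}

\section{The Pigeonhole Principle}\label{sec:php}

Let $\rho$ be a uniform matching of size $n-k$. Let $X$ be uniform among the $(k+1)!$ matchings of size $n$ that contain $\rho$. By symmetry, $X$ is uniform among all matchings of size $n$. Given $X$, the matching $\rho$ is obtained by deleting a uniform set of $k$ edges. The following is the analogue of Theorem~\ref{thm:fix}.

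\begin{theorem}\label{thm:phpfix}
Let $k$ exceed a sufficiently large absolute constant, let $\eta\in(0,1]$ and $S\ge1$, and assume that
\[
\eta n\ge k^{10},\qquad Sn^2\le e^{k/10}.
\]
Let $B$ be a CNF with at most $S$ clauses and $\Pr[B(X)=1]\ge\eta$. Then for some $\rho$, every clause of $B$ is either satisfied by $\rho$ or restricts to a clause derivable from $\PHP_k$ in depth $O(1)$ and size $(Sn)^{O(1)}$.
\end{theorem}

\begin{proof}
For a clause $C$, let $C^+$ and $C^-$ be the sets of edges that occur positively and negatively. Tautologies are derivable. If $C^-$ is not a matching, then $C$ is a weakening of a uniqueness clause, and its restriction is satisfied or is again such a weakening. We may therefore delete both kinds of clauses from $B$.

Call $C$ \emph{small} if $|C^-|\le k$ and $|C^+|\le9kn$, and \emph{large} otherwise. A pigeon is \emph{heavy} for $C$ if it lies on at least $n/2$ edges of $C^+$, and \emph{light} otherwise. These notions do not depend on $\rho$. Let $\nu(C)$ be the largest number of disjoint free edges in $C^+\cup C^-$. Let $t$ be the least integer with $n^{t/2}\ge Sn^2$. Our assumptions give
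\begin{equation}\label{eq:t}
t\le1+\frac{k}{5\ln n}\le\frac k8,\qquad(k+1)^{2t}\le n^t\le S^2n^5.
\end{equation}
We call $\rho$ \emph{typical} if:
\begin{enumerate}
\item It satisfies every large clause.
\item For every small $C$, each heavy pigeon is joined by $C^+$ to more than $k/4$ free holes, and each light pigeon to fewer than $3k/4$.
\item Every small $C$ has $\nu(C)<t$.
\end{enumerate}

\begin{claim}\label{claim:typical}
The matching $\rho$ is typical with probability at least $1-3/n$.
\end{claim}

\begin{proof}
Suppose that $|C^+|>9kn$, and condition on the set of free vertices. These meet at most $3kn$ edges, so more than $6kn$ edges of $C^+$ join non-free vertices. On those vertices $\rho$ is a uniform perfect matching. By Lemma~\ref{lem:chatterjee}, it avoids $C^+$ with probability at most $2e^{-k}$.

Suppose that $|C^-|>k$, and fix $k$ edges of $C^-$. If $\rho$ does not satisfy $C$, each of them is free or belongs to $\rho$. In that case $X$ contains all of them with conditional probability at least $1/(k+1)!$. Unconditionally, it does so with probability $\prod_{s=0}^{k-1}(n+1-s)^{-1}$. So $\rho$ fails to satisfy $C$ with probability at most
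\[
\prod_{s=0}^{k-1}\frac{k+1-s}{n+1-s}\le e^{-k}.
\]

The free holes form a uniform $k$-set. By Lemma~\ref{lem:hoeffding}, the second condition fails with probability at most $S(n+1)e^{-k/8}$.

A fixed set of $t$ disjoint edges is free with probability at most $(2k^2/n^2)^t$. A small clause has at most $10kn$ edges, so
\[
\Pr[\nu(C)\ge t]\le(20k^3/n)^t\le n^{-t/2}\le1/(Sn^2).
\]
The total failure probability is at most $2Se^{-k}+S(n+1)e^{-k/8}+n^{-2}\le3/n$.
\end{proof}

For each $\rho$ and each small $C$, fix a maximum matching among the free edges of $C^+\cup C^-$, and let $K(C)$ be its set of $2\nu(C)$ vertices. Every free edge of $C$ meets $K(C)$. Hence if $\tau$ is a matching of free edges that covers $K(C)$, then $\rho\cup\tau$ assigns all variables of $C$. Call $C$ \emph{unsafe} if $\rho\cup\tau$ falsifies $C$ for some such $\tau$ with $|\tau|\le2\nu(C)$. We call this $\tau$ a \emph{witness}.

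Say that $X$ \emph{exposes} a small clause $C$ if $X$ falsifies $C$ and its lone pigeon is light for $C$. This depends on $X$ alone.

\begin{claim}\label{claim:expose}
Let $\rho$ be typical, let $X\supseteq\rho$ be a matching of size $n$, and let $C$ be small.
\begin{enumerate}
\item If $X$ exposes $C$, then $C$ is unsafe.
\item If $X$ contains a witness for $C$, then $X$ exposes $C$, and its lone pigeon is not in $K(C)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $i$ be the lone pigeon, which is necessarily free. By \eqref{eq:t} we have $|K(C)|<k/4$.

For the first part, let $\tau$ consist of the edges of $X$ that meet $K(C)$. These edges are free, and they cover $K(C)\setminus\{i\}$. Since $X$ falsifies $C$, the matching $\rho\cup\tau$ contains $C^-$ and avoids $C^+$. If $i\notin K(C)$, then $\tau$ is a witness. Otherwise we use that $i$ is light: more than $k/4$ free holes $h$ have $(i,h)\notin C^+$. One of them is unused by $\tau$, and adding $(i,h)$ to $\tau$ gives a witness.

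For the second part, $X$ falsifies $C$ because it extends $\rho\cup\tau$. The witness covers $K(C)$, so $i\notin K(C)$. Every free edge of $C^+$ at $i$ must then have its hole in $K(C)$. There are fewer than $k/4$ such edges, so $i$ is not heavy.
\end{proof}

Fix an order on the small clauses. Let $W_j$ be the event that $\rho$ is typical, an unsafe clause exists, and the first one has $\nu(C)=j$. On $W_0$ the matching $\rho$ itself falsifies a clause, so
\[
\Pr[W_0]\le\Pr[B(X)=0]\le1-\eta.
\]

\begin{claim}\label{claim:count}
Put $\lambda=10k^3/n$. For every $j\ge1$ we have $\Pr[W_j]\le(k+1)^{2j}\lambda^{\lceil j/3\rceil}$.
\end{claim}

\begin{proof}
Let $C^*$ be the first clause exposed by $X$, if there is one. Let $W_j^*$ be the event that $C^*$ exists and has $j$ disjoint free edges that avoid the lone pigeon.

Fix $\rho$ in $W_j$, with first unsafe clause $C$ and a witness $\tau$. Then $X$ contains $\tau$ with probability at least $(k+1)^{-2j}$. When it does, Claim~\ref{claim:expose} shows that $X$ exposes $C$ and no earlier clause, and that the $j$ edges defining $K(C)$ avoid the lone pigeon. Therefore
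\[
\Pr[W_j^*]\ge(k+1)^{-2j}\Pr[W_j].
\]

Now fix $X$, which fixes $C^*$. For an edge $e$ of $C^*$ that avoids the lone pigeon, let $X(e)$ be the set of edges of $X$ that meet $e$. The edge $e$ is free exactly when all of $X(e)$ is deleted in forming $\rho$. Since $X$ falsifies $C^*$, we have $|X(e)|=1$ if $e$ occurs negatively and $|X(e)|=2$ if it occurs positively. Any given $s$ edges of $X$ are all deleted with probability at most $(k/n)^s$, and
\[
\sum_e(k/n)^{|X(e)|}\le k\cdot\frac kn+9kn\cdot\frac{k^2}{n^2}\le\lambda.
\]
Among $j$ disjoint edges $e$, each set $X(e)$ intersects at most two of the others. So $\lceil j/3\rceil$ of these sets are pairwise disjoint. A union bound over such collections gives $\Pr[W_j^*\mid X]\le\lambda^{\lceil j/3\rceil}$, which proves the claim.
\end{proof}

For large $k$ we have $(k+1)^6\lambda\le20k^9/n\le20\eta/k\le1/2$. Grouping the values of $j$ in threes gives
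\[
\sum_{j\ge1}\Pr[W_j]\le3\sum_{s\ge1}\big((k+1)^6\lambda\big)^s\le120\eta/k.
\]
The probability that $\rho$ is atypical or has an unsafe clause is thus at most
\[
3/n+(1-\eta)+120\eta/k<1,
\]
where we used $1/n\le\eta/k^{10}$. Fix a typical $\rho$ with no unsafe clause.

It remains to derive the restriction $C|_\rho$ of each small clause that $\rho$ does not satisfy. Build a tree that takes the vertices of $K(C)$ in turn and, for each one not yet matched, branches over its possible free, unmatched partners. The tree has at most $(k+1)^{2t}$ leaves. Each leaf is a matching $\tau$ that covers $K(C)$ and has at most $2\nu(C)$ edges. It is not a witness, so $\rho\cup\tau$ satisfies $C$.

For every node $\tau$ of the tree we derive the clause $C|_\rho\vee\bigvee_{e\in\tau}\neg p_e$. At a leaf, this is a tautology or a weakening of a uniqueness clause. At an inner node, it follows by resolving the totality clause of the branching vertex with the clauses of the children and with uniqueness clauses. At the root we obtain $C|_\rho$. By \eqref{eq:t}, the derivation has size $(Sn)^{O(1)}$.
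\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:php}]
Put $k=\lfloor(\eta n)^{1/10}\rfloor$, which is large when $c$ is. Consider a random refutation of size $S$ and depth $d$. If $Sn^2>e^{k/10}$, the lower bound holds for small enough $\delta$. Otherwise choose $(B,\pi)$ by Observation~\ref{obs:average}, applied to $X$, and choose $\rho$ by Theorem~\ref{thm:phpfix}. Restrict $\pi$ by $\rho$ and derive the restricted clauses of $B$. This refutes $\PHP_k$ in depth $d+O(1)$ and size $(Sn)^{O(1)}$. Theorem~\ref{thm:phpold} gives $Sn\ge\exp(\Omega(k^{\delta_0}))$, and the lower bound follows.

For the upper bound, choose one of the $2n+1$ vertices uniformly. For a pigeon $i$ or a hole $h$, respectively, take
\[
B_i=\bigwedge_h\neg p_{ih},\qquad B_h=\bigwedge_i\ \bigvee_{i'\ne i}p_{i'h}.
\]
The first formula says that $i$ has no hole, and the second that $h$ has at least two pigeons. Every assignment satisfies at least one of these $2n+1$ formulas. The formula $B_i$ contradicts the totality clause of $i$. From $B_h$ and the uniqueness clauses at $h$, resolution derives each $\neg p_{ih}$ in $n$ steps, and then the empty clause. Neither the functionality nor the onto axioms are used.
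\end{proof}

\end{document}
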